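\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linktoc=page]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[Theo]{Example}
\newtheorem{nota}[Theo]{Notation}
\newtheorem{conv}[Theo]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[Theo]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}[2]{\mathbb A^{#1,\mathrm{an}}_{#2}}
\newcommand{\h}[1]{\mathscr H(#1)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathbin{\widehat\otimes}}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\nsp}[1]{\lVert #1\rVert_{\mathrm{Sp}}}
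\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Joint spectrum of $p$-adic integrable connections]{Joint spectrum of $p$-adic integrable connections: shape, radii and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a point of type (2) or (3) of a curve, Azzouz showed that the Berkovich spectrum of a $p$-adic differential module is a finite union of $\ZZ_p$-orbits, that the module splits accordingly, and that the orbits give the radii of convergence. We prove this in every dimension $m$, for the joint spectrum of an integrable connection at an Abhyankar point. We also show that a semisimple connection has an isometric rational functional calculus. We then determine exactly which sets are spectra. They are the finite unions of $\ZZ_p^m$-orbits of Abhyankar points of affine subspaces with rational direction, subject to one condition on the value group. Finally, we show that the spectrum and the ranks of the components are continuous in the connection.
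\end{abstract}
\maketitle

\section{Introduction}

The solutions of a $p$-adic linear differential equation at a generic point often converge on only a part of the generic disk, and their radii of convergence govern the structure of the equation. Robba's theorem \cite{Rob75} splits a differential module according to these radii. It has been extended to curves by Poineau and Pulita \cite{PP13}, and to several derivations by Kedlaya and Xiao \cite{KX10} and Ohkubo \cite{Ohk24}.

A finer invariant, the Berkovich spectrum of the connection, was introduced by Azzouz \cite{Azz20}. For a logarithmic derivation at a point of type (2) or (3), it is a finite union of $\ZZ_p$-orbits, it splits the module, and it gives the radii of all constant twists. This is proved in \cite[Theorem~1.1]{Azz24} for the affine line and in \cite[Theorem~1.3]{Azz23} for curves. The proofs use cyclic vectors and twisted polynomials, which are tools for a single derivation. Our purpose is to remove the restriction on the dimension and to find all possible spectra.

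We first describe the setting. Let $F$ be a complete ultrametric field of characteristic $0$ and residue characteristic $p>0$, and let $\omega=|p|^{1/(p-1)}$. For $\rho\in\RR_{>0}^m$, let $K=F_\rho$ be the completion of $F(T_1,\dots,T_m)$ for the $\rho$-Gauss norm, and let $\theta_i=T_i\,\partial/\partial T_i$. We fix a finite tamely ramified extension $L$ of $K$. A \emph{differential module} over $L$ is a finite-dimensional $L$-vector space $M$ with commuting additive maps $\nabla_1,\dots,\nabla_m$ such that $\nabla_i(gv)=\theta_i(g)v+g\nabla_i(v)$.

When $F$ is algebraically closed, this covers $L=\h{x}$ for every Abhyankar point $x$ of a smooth analytic space of dimension $m$. Indeed, let the $T_i$ lift a separating transcendence basis of the residue field and a basis of $|\h x^\times|/|F^\times|$. Then $\h x/K$ is unramified by the generalized stability theorem \cite{Kuh10}.

Let $\cL_F(M)$ be the Banach algebra of bounded $F$-linear endomorphisms of $M$, and let $S_1,\dots,S_m$ be the coordinates of $\A mF$. Following Harte \cite{Har72}, we define the \emph{joint spectrum} $\Sigma(M)$ as the set of $z\in\A mF$ such that
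\[\nabla_1-S_1(z),\ \dots,\ \nabla_m-S_m(z)\]
generate a proper left ideal or a proper right ideal of $\cL_F(M)\ct_F\h z$. For $m=1$ this is the spectrum of \cite[Chapter~7]{Ber90} used by Azzouz.

Put $R=F[S_1,\dots,S_m]$. For a nonempty compact set $Y\subset\A mF$, let $R_Y$ be the localization of $R$ at the polynomials with no zero on $Y$, and let $|h|_Y=\max_Y|h|$. As in \cite{Azz23}, we set $\delta(\lambda)=\inf_{j\in\ZZ}|\lambda-j|$ and
\[
\cR(t)=\begin{cases}
1&\text{if }t=0,\\
(|p|^l\omega/t)^{1/p^l}&\text{if }|p|^l\leq t\leq|p|^{l-1},\ l\geq1,\\
\omega/t&\text{if }t\geq1.
\end{cases}
\]

\begin{Theo}[Section~\ref{s:shape} and Section~\ref{s:radii}]\label{A}
Let $M$ be a differential module of rank $n\geq1$ over $L$.
\begin{enumerate}
\item The set $\Sigma=\Sigma(M)$ is a disjoint union of orbits $O_j=z_j+\ZZ_p^m$, $1\leq j\leq\nu$, with $1\leq\nu\leq n$. It is also the set of $z$ for which the Koszul complex of the $\nabla_i-S_i(z)$ on $M\ct_F\h z$ is not exact.
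\item There are unique differential submodules $M_j$ such that $M=\bigoplus_jM_j$ and $\Sigma(M_j)=O_j$. Every nonzero subquotient of $M_j$ has spectrum $O_j$.
\item For every $h\in R_\Sigma$ the operator $h(\nabla)$ is defined, and its spectral radius is $|h|_\Sigma$. If $M$ is semisimple, it has an $L$-norm for which
\[\nor{h(\nabla)}=|h|_\Sigma\qquad\text{for all }h\in R_\Sigma.\]
\item Let $a\in F^m$ and $r\in(0,1]^m$. A nonzero solution of $(M_j,\nabla-a)$ converges on the generic open polydisk of normalized polyradius $r$ if and only if
\[r_i\leq\cR\bigl(\delta(S_i(z_j)-a_i)\bigr)\qquad\text{for }i=1,\dots,m.\]
\end{enumerate}
\end{Theo}

The second half of (1) says that Taylor's definition of the joint spectrum \cite{Tay70} gives the same set.

In dimension one, Azzouz also shows that each $z_j$ is either an $F$-rational point or has the same type as the base point. For $m\geq2$ there are many more kinds of points. The next theorem says exactly which of them occur. For $z\in\A mF$ put
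\begin{align*}
N(z)&=\{k\in\ZZ^m;\ k\cdot S(z)\in F\},\qquad \Lambda(z)=N(z)^\perp\subset\ZZ^m,\\
d(z)&=\operatorname{tr.deg}\bigl(\widetilde{\h z}/\widetilde F\bigr)+\dim_\QQ\bigl(|\h z^\times|/|F^\times|\bigr)\otimes\QQ .
\end{align*}
The smallest affine subspace with rational direction containing $z$ has dimension $\rk\Lambda(z)$. The equality $d(z)=\rk\Lambda(z)$ means that $z$ is an Abhyankar point of that subspace. We write $\sqrt G$ for the divisible closure of a subgroup $G\subset\RR_{>0}$.

\begin{Theo}[Section~\ref{s:nec} and Section~\ref{s:suf}]\label{B}
Assume that $F$ is algebraically closed. An orbit $z+\ZZ_p^m$ is the spectrum of a differential module over $L$ if and only if
\begin{equation}\label{eq:adm}
d(z)=\rk\Lambda(z)\qquad\text{and}\qquad\sqrt{|\h z^\times|}=\sqrt{|F^\times|\,\rho^{\Lambda(z)}} .
\end{equation}
Consequently, the spectra of differential modules over $L$ are exactly the finite unions of such orbits.
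\end{Theo}

In particular, the Zariski closure of a point of a spectrum is never a conic, and never a line of irrational slope.

Let us compare with \cite[Theorem~1.3]{Azz23}. There $F$ is algebraically closed, $m=1$, the degree $[L:K]$ is prime to $p$, and the derivation is $\theta_1$ multiplied by a unit of $\ZZ_p$. So its assertions on the shape, the types of points, the decomposition and the radii are special cases of Theorems~\ref{A} and~\ref{B}. Its description of the $z_j$ by roots of a twisted polynomial is specific to one variable and has no counterpart here. The isometry in Theorem~\ref{A}(3) and the realization of all orbits satisfying \eqref{eq:adm} add to that theorem even for $m=1$.

The joint spectrum cannot be recovered from one-variable spectra or from the radii of constant twists.

\begin{exam}
Let $F$ be algebraically closed, $\rho=(1,1)$, and $c\in F$ with $|c|>1$. Let $z$ be the Gauss point of polyradius $(|c|,|c|)$ in the coordinates $(S_1,S_2)$. Let $z'$ be the Gauss point of polyradius $(|c|,1)$ in the coordinates $(S_1,S_2-S_1^2/c)$. Their orbits are distinct, and by Theorem~\ref{B} their union is the spectrum of a module $M=M_1\oplus M_2$. Every linear form maps this union to a single point. Hence every linear combination of $\nabla_1$ and $\nabla_2$ has a one-point spectrum, and $(M_1,\nabla-a)$ and $(M_2,\nabla-a)$ have the same radii for all $a\in F^2$.
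\end{exam}

The approximation theorem \cite[Theorem~1.6]{Azz23} extends as well.

\begin{Theo}[Section~\ref{s:approx}]\label{C}
Assume that $F$ is algebraically closed, and keep the notation of Theorem~\ref{A}. Let $\nabla^{(l)}$ be integrable connections on $M$ with $\nabla_i^{(l)}\to\nabla_i$ in $\cL_F(M)$. Let $V_1,\dots,V_\nu$ be disjoint open neighborhoods of $O_1,\dots,O_\nu$. Then for large $l$ we have
\[(M,\nabla^{(l)})=\bigoplus_jM_j^{(l)},\qquad\dim_LM_j^{(l)}=\dim_LM_j,\qquad\Sigma(M_j^{(l)})\subset V_j.\]
If $O_j$ is finite, then $\Sigma(M_j^{(l)})=O_j$ for large $l$.
\end{Theo}

All these results concern a fixed point of the base. We do not study the variation of that point.

To prove Theorem~\ref{A}, we transfer translation-invariant seminorms from $R$ to $M$. On an irreducible module the resulting seminorm is zero or a norm. The use of kernels of seminorms to produce submodules goes back to Dwork and Robba \cite{Dwo73,Rob75}. We combine it with a peak-point argument in the style of \.Zelazko \cite{Zel72} and with an ultrametric form of the Fuglede--Kadison determinant \cite{FK52}. Theorem~\ref{B} is proved by exchanging one variable $T_i$ with $\nabla_i$ at a time. This is a $p$-adic local version of the Mellin transform, whose algebraic and formal versions are studied in \cite{LS91,GL18}.

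Section~\ref{s:prel} collects lemmas on norms, Taylor series and orbits. Section~\ref{s:calc} constructs the functional calculus of an irreducible module. The three theorems are proved in Section~\ref{s:main}.

\tableofcontents

\section{Preliminaries}\label{s:prel}

\begin{nota}
We use multi-index notation and put $\Gamma=\ZZ_p^m$. The letter $q$ always denotes a power of $p$. For a subgroup $\Delta\subset\ZZ^m$, let $K_\Delta$ be the closure of $F(T^\gamma;\gamma\in\Delta)$ in $K$, and put $K_q=K_{q\ZZ^m}$. The monomials $T^j$, $0\leq j_i<q$, form an orthogonal basis of $K$ over $K_q$, and each $\theta_i$ has norm at most $|q|$ on $K_q$.
\end{nota}

\subsection{Norms and monomial families}

All norms are ultrametric. An $L$-norm satisfies $\nor{gv}=|g|\nor v$ for $g\in L$. On a finite-dimensional space over a complete field, all such norms are equivalent, and each has a $t$-orthogonal basis for every $t<1$.

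We write $\nsp u=\lim\nor{u^j}^{1/j}$. We use the following facts on a nonzero commutative Banach $F$-algebra $B$ \cite[Theorems~1.2.1, 1.3.1, 7.4.1]{Ber90}. The space $\cM(B)$ is nonempty and compact, elements without a common zero on it generate the unit ideal, and $\nsp b=\max_{\cM(B)}|b|$. The characteristic function of a clopen set $U\subset\cM(B)$ comes from a unique idempotent $e_U\in B$.

A \emph{similarity of ratio $c>0$} is a bijective operator $u$ with $\nor{uv}=c\nor v$ for all $v$. On a Banach space it remains one after adding an operator of norm less than $c$. Cramer's rule in $t$-orthogonal bases, with $t\to1$, gives the following.

\begin{Lem}\label{cramer}
A linear endomorphism $A$ of an $N$-dimensional normed space over a complete field is a similarity of ratio $c$ if and only if $\nor A\leq c$ and $|\det A|=c^N$. In this case all its eigenvalues have absolute value $c$.\qed
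\end{Lem}

\begin{Lem}\label{iterate}
Let $g,b_1,\dots,b_s$ be pairwise commuting elements of a Banach algebra. If $g=\sum_ib_iQ_i$, then $\nsp g\leq\max_i\nsp{b_i}\nor{Q_i}$.
\end{Lem}

\begin{proof}
By induction, $g^l=\sum b_{i_1}\cdots b_{i_l}Q_{i_l}\cdots Q_{i_1}$. Group the equal factors $b_i$ and use $\nor{b_i^j}\leq C_\epsilon(\nsp{b_i}+\epsilon)^j$.
\end{proof}

A family $(\xi_1,\dots,\xi_d)$ of nonzero elements of a valued extension $H$ of $F$ is \emph{monomial} if $|\sum a_j\xi^j|=\max|a_j||\xi^j|$ for all polynomials over $F$. Equivalently, the classes $\widetilde\xi_i$ in the graded domain
\[\gr H=\bigoplus_{t>0}\{|\cdot|\leq t\}/\{|\cdot|<t\}\]
are algebraically independent over $\gr F$. The largest size $d(H/F)$ of a monomial family is additive in towers, is unchanged by completion and by algebraic extension, and is at most $\operatorname{tr.deg}(H/F)$. We have $d(z)=d(\h z/F)$.

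\begin{Lem}\label{perturb}
Let $(\xi_1,\dots,\xi_d)$ be monomial, let $K_0$ be the completion of $F(\xi)$, and let $W$ be a Banach space over $K_0$. Let $u_1,\dots,u_d\in\cL_F(W)$ commute with each other and satisfy $\nor{u_i-\xi_i}<|\xi_i|$. Then $\xi_i\mapsto u_i$ defines a second structure of normed $K_0$-vector space on $W$, with the same norm. If $W$ is finite-dimensional for the first structure, it is so for the second.
\end{Lem}

\begin{proof}
Choose $\eta<1$ with $\nor{u_i-\xi_i}\leq\eta|\xi_i|$ for all $i$. The operators $v$ with $\nor{v-1}\leq\eta$ form a group normalized by $K_0^\times$. Hence the inequality
\[\nor{g(u)-g(\xi)}\leq\eta|g(\xi)|\]
holds for monomials $g$, then for polynomials, then for their quotients, and by continuity on $K_0$. This gives the second structure. Let $(v_a)$ be a finite $t$-orthogonal basis for the first structure, with $t>\eta$. The maps $\Psi(g)=\sum g_a(\xi)v_a$ and $\Psi'(g)=\sum g_a(u)v_a$ satisfy $\nor{\Psi'\Psi^{-1}-1}\leq\eta/t<1$. So $\Psi'$ is bijective.
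\end{proof}

\subsection{Taylor series and constant terms}

The Taylor map
\[\tau:L\to L[[X_1,\dots,X_m]],\qquad\tau(g)=\sum_{j\in\NN^m}\binom\theta j(g)X^j,\]
is a ring homomorphism. It sends $T_i$ to $T_i(1+X_i)$, and $\tau\theta_i=D_i\tau$ with $D_i=(1+X_i)\partial/\partial X_i$.

\begin{Lem}\label{tame}
The operators $\binom\theta j$ have norm at most $1$ on $L$.
\end{Lem}

\begin{proof}
The $g\in L^\times$ such that $\tau(g)/g$ has integral coefficients form a closed subgroup. It contains $F^\times$ and the $T_i$, and it is stable under sums satisfying $|\sum g_a|=\max|g_a|$. So it contains $K^\times$. The maximal unramified subextension $K'$ has an orthonormal basis formed by powers of a unit whose minimal polynomial has separable reduction. This unit belongs to the subgroup by Hensel's lemma, hence so does all of $K'^\times$. Finally, the subgroup is stable under extraction of roots of order prime to $p$. Since $L/K'$ is totally tamely ramified, it has an orthogonal basis of such roots of elements of $K'$.
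\end{proof}

A \emph{solution} of $M$ is a $\tau$-semilinear map $\phi:M\to L[[X]]$ with $\phi\nabla_i=D_i\phi$. Since $\binom Dj=(1+X)^j\partial_X^j/j!$, the solutions are the maps
\begin{equation}\label{eq:sol}
\phi(v)=\sum_j\ell\Bigl(\binom\nabla jv\Bigr)X^j,\qquad\ell\in\operatorname{Hom}_L(M,L).
\end{equation}
We say that $\phi$ converges on the generic open polydisk of normalized polyradius $r$ if every $\phi(v)$ converges for $|X_i|<r_i$. We recall that the radius of convergence of $\sum_j\binom\lambda jX^j$, truncated at $1$, is $\cR(\delta(\lambda))$ \cite[Chapter~IV, \S7]{DGS94}.

\begin{Lem}\label{ct}
There is an $F$-linear map $\CT:F_\rho\to F$ of norm $1$, commuting with the isometric automorphisms of $F$, such that for every $g\in F_\rho^\times$ the vector $\mu(g)=(\CT(\theta_ig/g))_i$ satisfies
\[\mu(g)\in\ZZ^m,\qquad|g|\in|F^\times|\rho^{\mu(g)}.\]
\end{Lem}

\begin{proof}
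Fix real numbers $\beta_i$ linearly independent over $\QQ$, and put $\rho(t)=(\rho_it^{\beta_i})_i$. For $t<1$ close to $1$, a nonzero polynomial has a unique dominant monomial at $\rho(t)$, independent of $t$. So a rational function $g$ has a Laurent expansion at $\rho(t)$, independent of $t$. Let $\CT(g)$ be its constant term. Letting $t\to1$ gives $|\CT(g)|\leq|g|_\rho$. Thus $\CT$ extends to $F_\rho$, and $\CT\circ\theta_i=0$.

If $g\neq0$ is rational, then $g=aT^\mu(1+u)$ with $|u|_{\rho(t)}<1$. Hence $\theta_ig/g=\mu_i+\theta_i\log(1+u)$ and $|g|_\rho=|a|\rho^\mu$. A general $g$ is a rational function times $1+u$ with $|u|_\rho<1$, and this factor changes neither $\mu(g)$ nor $|g|$.
\end{proof}

\subsection{Orbits}

An \emph{orbit} is a set $z+\Gamma\subset\A mF$. The map $\gamma\mapsto z+\gamma$ is continuous. So a finite union $Y$ of orbits is compact, and the sets $y+q\Gamma$ form a basis of clopen neighborhoods of $y$ in $Y$. For $f\in R$ there is a constant $C_f$ with
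\begin{equation}\label{eq:lip}
|f(S+\gamma)-f(S)|_Y\leq C_f\max_i|\gamma_i|\qquad(\gamma\in\Gamma).
\end{equation}

\begin{Lem}\label{separate}
Let $Y$ be a nonempty finite union of orbits and $w\notin Y$. There are $f,g\in R$ such that $f$ has no zero on $Y\cup\{w\}$ and $|g/f|_Y<1=|(g/f)(w)|$.
\end{Lem}

\begin{proof}
Let $y\in Y$, and choose $u\in R$ with $|u(y)|\neq|u(w)|$. By \eqref{eq:lip}, $|u|$ takes only finitely many values on $Y$ above any $\epsilon>0$. So some element of $|p|^\QQ$ lies strictly between $|u(y)|$ and $|u(w)|$ and is not such a value. Replacing $u$ by $u^a/p^b$, we may assume that this element is $1$. Then one of the functions $1/(1-u)$ and $u/(1-u)$ has absolute value at most $1$ on $Y$, less than $1$ at $y$, and equal to $1$ at $w$. By compactness, a finite product of these functions has the required property.
\end{proof}

\section{Functional calculus of an irreducible connection}\label{s:calc}

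\subsection{Limits of linear operators}

Let $M\neq0$ be a differential module with an $L$-norm. Let $\cA(M)$ be the closure in $\cL_F(M)$ of the increasing union $\bigcup_q\End_{K_q}(M)$. On $K$, the derivation $\theta_i$ is within $|q|$ of the $K_q$-linear map $T^j\mapsto j_iT^j$, where $0\leq j_1,\dots,j_m<q$. Writing $\nabla_i$ in a $K$-basis of $M$, we see that $\nabla_i\in\cA(M)$.

\begin{Lem}\label{finite}
Let $u\in\cA(M)$ have a right inverse in $\cL_F(M)$. Then $u$ is invertible in $\cA(M)$. If moreover $\nor u\leq c$ and $\nsp{u^{-1}}\leq1/c$, then $u$ is a similarity of ratio $c$.
\end{Lem}

\begin{proof}
Let $uQ=1$, and choose a $K_q$-linear $A$ with $\nor{A-u}\nor Q<1$. Then $\nor{AQ-1}<1$. So $A$ is surjective, hence bijective, and $\nor{A^{-1}}\leq\nor Q$. Therefore $u=A(1+A^{-1}(u-A))$ is invertible in $\cA(M)$.

For an invertible $K_q$-linear $A$, put $\Det(A)=|\det_{K_q}A|^{1/\dim_{K_q}M}$. This does not change when $q$ increases. It is multiplicative and at most $\nor A$, so it equals $1$ when $\nor{A-1}<1$. It therefore extends to a locally constant homomorphism on $\cA(M)^\times$, with $\Det(v)\leq\nsp v$. The hypotheses give $\Det(u)=c$. For $A$ as above we have $\nor{A^{-1}u-1}<1$, so $\nor A\leq c$ and $\Det(A)=c$. By Lemma~\ref{cramer}, $A$ is a similarity of ratio $c$, and so is $u$.
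\end{proof}

\subsection{Invariant seminorms}

For $f\in R$, $\gamma\in\ZZ^m$ and $g\in L$ we have the identities of operators
\begin{equation}\label{eq:leib}
T^{-\gamma}f(\nabla)T^\gamma=f(\nabla+\gamma),\qquad
g\circ f(\nabla)=\sum_jf^{[j]}(\nabla)\circ\binom{-\theta}j(g).
\end{equation}
Here $f^{[j]}$ is the $j$-th forward difference of $f$, and the sum is finite. Indeed, on $\cL_F(M)$, right multiplication by $\nabla_i$ is left multiplication by $\nabla_i$ minus $\operatorname{ad}\nabla_i$. The second identity is then Newton's formula $f(S+Z)=\sum_jf^{[j]}(S)\binom Zj$. Since $\binom{-Z}j$ is an integral combination of binomial polynomials, Lemma~\ref{tame} gives $\nor{\binom{-\theta}j}\leq1$.

\begin{Lem}\label{dicho}
Let $M$ be irreducible, with a given $L$-norm. Let $\psi$ be a submultiplicative seminorm on $R$, invariant under translation by $\ZZ^m$. Then one of the following holds:
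\begin{enumerate}
\item[(a)] $M$ has an $L$-norm for which $\nor{f(\nabla)}\leq\psi(f)$ for all $f\in R$;
\item[(b)] there is a finite sum $1=\sum_if_i(\nabla)Q_i$, with $f_i\in R$, $Q_i\in\cL_F(M)$ and $\psi(f_i)\nor{Q_i}<1$ for the given norm.
\end{enumerate}
\end{Lem}

\begin{proof}
Put
\[\nor v_\psi=\inf\Bigl\{\max_i\psi(f_i)\nor{v_i};\ v=\sum_if_i(\nabla)v_i\Bigr\}.\]
Then $\nor{f(\nabla)v}_\psi\leq\psi(f)\nor v_\psi$. Invariance gives $\psi(f^{[j]})\leq\psi(f)$, so \eqref{eq:leib} yields $\nor{gv}_\psi\leq|g|\nor v_\psi$ for $g\in L$. Applying this to $g^{-1}$ gives equality. Thus the kernel of $\nor\cdot_\psi$ is a differential submodule. If it is zero, we obtain (a).

Otherwise it is $M$. Let $(v_a)$ be a basis of $M$, with dual basis $(\ell_a)$. Write $v_a=\sum_if_{ai}(\nabla)v_{ai}$ with $\psi(f_{ai})\nor{v_{ai}}\nor{\ell_a}<1$. By \eqref{eq:leib},
\[v=\sum_a\ell_a(v)v_a=\sum_{a,i,j}f_{ai}^{[j]}(\nabla)\Bigl(\binom{-\theta}j(\ell_a(v))\,v_{ai}\Bigr)\]
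for all $v\in M$. This is (b).
\end{proof}

\begin{Pro}\label{normal}
Let $M$ be irreducible. There are an orbit $O$ and an $L$-norm on $M$ such that $f(\nabla)$ is invertible in $\cA(M)$ for every $f\in R$ with no zero on $O$, and $\nor{h(\nabla)}=|h|_O$ for every $h\in R_O$.
\end{Pro}

\begin{proof}
\emph{Polynomials.} Let $\widehat Y$ be the set of $z$ such that $|f(z)|\leq\nsp{f(\nabla)}$ for all $f\in R$. It is the Berkovich spectrum of the closed algebra generated by the $\nabla_i$. So it is nonempty and compact, and $|f|_{\widehat Y}=\nsp{f(\nabla)}$. By \eqref{eq:leib} it is stable under $\ZZ^m$, hence under $\Gamma$. By compactness and Zorn's lemma, there is a minimal nonempty closed set $Z\subset\widehat Y$ with $|f|_Z=|f|_{\widehat Y}$ for all $f$. Choose $z\in Z$, put $O=z+\Gamma$, and apply Lemma~\ref{dicho} to $\psi=|\cdot|_O$.

Suppose that (b) holds. The inequalities $|f_i|\nor{Q_i}<1$ define an open neighborhood $V$ of $z$. By minimality, there is $g\in R$ with $|g|_Z>0$ whose maximum on $Z$ is attained only in $V$. After replacing $g$ by a large power, we have $|gf_i|_Z\nor{Q_i}<|g|_Z$ for all $i$. This contradicts Lemma~\ref{iterate} applied to $g(\nabla)=\sum(gf_i)(\nabla)Q_i$. So (a) holds. Since $O\subset\widehat Y$, the resulting norm satisfies
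\begin{equation}\label{eq:poly}
\nor{f(\nabla)}=\nsp{f(\nabla)}=|f|_O\qquad(f\in R).
\end{equation}
We use this norm from now on.

\emph{Denominators.} Let $f$ have no zero on $O$, and let $0<\eta<1$. By \eqref{eq:lip}, there is $q$ such that $|f(S+\gamma)/f(S)-1|_O\leq\eta$ for $\gamma\in q\Gamma$. Put
\[P(S)=\prod_{0\leq j_1,\dots,j_m<q}f(S+j).\]
Telescoping gives $|P(S+\gamma)/P(S)-1|_O\leq\eta$ when $\gamma$ is a standard basis vector, and hence for all $\gamma\in\ZZ^m$. In particular $|P|$ is a constant $c>0$ on $O$.

For $\eta c<t<c$, define a submultiplicative seminorm on $R$ by
\[\psi_t(g)=\inf\Bigl\{\max_j|g_j|_O\,t^j;\ g=\sum_{j\geq0}g_jP^j\Bigr\}.\]
We have $\psi_t(P(S+\gamma))\leq\max(t,\eta c)=t$, so $\psi_t$ is invariant under $\ZZ^m$. Put $u=P(\nabla)$. Alternative (a) for $\psi_t$ would give $\nsp u\leq t$, contradicting \eqref{eq:poly}. So (b) holds. Expanding the $f_i$ in powers of $P$ and using \eqref{eq:poly}, we get
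\[1=\sum_{j=0}^Ju^jQ_j,\qquad t^j\nor{Q_j}<1.\]
Move $Q_0$ to the left side and multiply on the right by $(1-Q_0)^{-1}$. We may thus assume that $Q_0=0$. Then $u$ has a right inverse, so it is invertible in $\cA(M)$ by Lemma~\ref{finite}. The relation $u^{-l}=\sum_{j\geq1}u^{-(l-j)}Q_j$ shows by induction that $t^l\nor{u^{-l}}$ is bounded. Letting $t\to c$, we find $\nsp{u^{-1}}\leq1/c$. By Lemma~\ref{finite}, $u$ is a similarity of ratio $c$.

Since $f$ divides $P$, the operator $f(\nabla)$ is invertible in $\cA(M)$. A fraction $h$ with denominator $f$ can be written as $g/P$, and then $\nor{h(\nabla)}=\nor{g(\nabla)}/c=|h|_O$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{The shape of the spectrum and the decomposition}\label{s:shape}

\begin{proof}[Proof of Theorem~\ref{A}, (1)--(3)]
Fix a Jordan--H\"older filtration of $M$. Proposition~\ref{normal} attaches an orbit to each constituent. Let $Y=O_1\sqcup\dots\sqcup O_\nu$ be the union of these orbits. If $f$ has no zero on $Y$, then $f(\nabla)$ is invertible on each constituent, hence on each step of the filtration. The spectral radius of a block triangular operator is the maximum of those of its diagonal blocks. So
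\[\nsp{h(\nabla)}=|h|_Y\qquad(h\in R_Y).\]
If $M$ is semisimple, the orthogonal sum of the norms of Proposition~\ref{normal} gives $\nor{h(\nabla)}=|h|_Y$. This proves (3) with $Y$ in place of $\Sigma$.

Let $B\subset\cA(M)$ be the closure of $\{h(\nabla);\ h\in R_Y\}$. By Lemma~\ref{separate}, we have $\cM(B)=Y$. If $w\notin Y$, the elements $\nabla_i-S_i(w)$ have no common zero on $\cM(B\ct_F\h w)$. Hence
\begin{equation}\label{eq:bezout}
\sum_i(\nabla_i-S_i(w))\,b_i=1\qquad\text{for some }b_i\in B\ct_F\h w .
\end{equation}
So $w\notin\Sigma(M)$, and the Koszul complex at $w$ is exact.

\emph{The decomposition.} Let $e=e_{O_j}\in B$. Conjugation by $T^\gamma$ preserves $B$ and acts on $Y$ by a translation, so it fixes $e$. Thus $e$ is $K$-linear. It preserves the filtration. It acts on a constituent by $1$ or $0$, according as the orbit of that constituent is $O_j$ or not.

To see that $e$ is $L$-linear, let $\sum x_a\otimes y_a\in L\otimes_KL$ be the separability idempotent, and put $e'=\sum x_a\,e\,y_a$. This map is $L$-linear. It commutes with the $\nabla_i$, because derivations of $L\otimes_KL$ kill idempotents. Hence it commutes with $e$. It agrees with $e$ on the constituents, so $e'-e$ is nilpotent. Therefore $e$ is a polynomial in $e'$ with rational coefficients, and it is $L$-linear. Putting $M_j=e_{O_j}M$, we obtain $M=\bigoplus M_j$, where all constituents of $M_j$ have orbit $O_j$.

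\emph{The points of $Y$ lie in the spectrum.} Let $z\in O_j$. It suffices to show that the last Koszul differential
\begin{equation}\label{eq:last}
(M\ct_F\h z)^m\to M\ct_F\h z,\qquad(w_i)\mapsto\sum_i(\nabla_i-S_i(z))w_i,
\end{equation}
is not surjective, since the right ideal in the definition of $\Sigma(M)$ is then proper. Suppose that it is surjective. We may replace $M$ by an irreducible quotient of $M_j$, with the norm of Proposition~\ref{normal}. The norm of $B$ is then the supremum norm on $O_j$. Surjectivity persists under small translations of $z$, by the open mapping theorem, and under translations by $\ZZ^m$, by \eqref{eq:leib}. So \eqref{eq:last} is surjective at every $y\in O_j$.

Fix $v\in M$, $\epsilon>0$ and $y\in O_j$. Approximate a preimage of $v\otimes1$ by finite tensors whose coefficients are values of rational functions, and clear denominators. This gives a congruence in $M\otimes_FR$,
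\[v\otimes g\equiv\sum_av_a\otimes f_a\mod\sum_i(\nabla_i-S_i)(M\otimes_FR),\]
with $g(y)\neq0$ and $|f_a(y)|\nor{v_a}<\epsilon|g(y)|$. Hence $g(\nabla)v=\sum f_a(\nabla)v_a$. On a small clopen neighborhood $U$ of $y$ the same inequalities hold, and $e_Ug(\nabla)$ is invertible in $e_UB$. It follows that $\nor{e_Uv}<\epsilon$. A finite partition of $O_j$ into clopen subsets of such neighborhoods gives $\nor v<\epsilon$. So $M=0$, a contradiction.

Thus $\Sigma(M)=Y$. In particular, the spectrum of a module is the union of the spectra of its constituents. The uniqueness in (2) and the assertion on subquotients follow.
\end{proof}

We keep the notation $B$ and $e_U$. For a clopen set $U\subset\Sigma(M)$, the space $e_UM$ is stable under the $\nabla_i$, and it is stable under $K_\Delta$ if $U+\Delta=U$. For a semisimple $M$ we always use the norm of Theorem~\ref{A}(3). Then, for $f\in R$,
\begin{equation}\label{eq:sim}
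|f|=c>0\text{ on }U\quad\Longrightarrow\quad f(\nabla)\text{ is a similarity of ratio }c\text{ on }e_UM .
\end{equation}

\begin{rem}
Tameness was used only through Lemma~\ref{tame}. The conclusion of that lemma is necessary, since it follows from (1) and (3) for the trivial module. It also forces $(T_1,\dots,T_m)$ to be monomial, because integer-valued polynomials in $\theta$ extract the individual terms of a Laurent polynomial. So Theorem~\ref{A} cannot hold for the trivial module at a point of the torus which is not a Gauss point. If $L/K$ is wildly ramified, restriction of scalars to $K$ still gives (1), with $\nu\leq n[L:K]$, and the necessity of \eqref{eq:adm}.
\end{rem}

\subsection{The spectrum and the radii of convergence}\label{s:radii}

\begin{proof}[Proof of Theorem~\ref{A}(4)]
Twisting by $a$ translates the spectrum, so we may assume that $a=0$ and $\Sigma(M)=z+\Gamma$. Put $\lambda=S_i(z)$. We claim that
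\begin{equation}\label{eq:growth}
\lim_{l\to\infty}\Bigl\lVert\binom{\nabla_i}l\Bigr\rVert^{1/l}=\frac1{\cR(\delta(\lambda))}.
\end{equation}
Since $\binom{\nabla_i}l=T_i^l(T_i^{-1}\nabla_i)^l/l!$, the limit exists and equals $\rho_i\nsp{T_i^{-1}\nabla_i}/\omega$. It is therefore the maximum of the limits for the constituents, and we may assume $M$ irreducible. Then Vandermonde's identity and the orthonormality of the Mahler basis give
\[\Bigl\lVert\binom{\nabla_i}l\Bigr\rVert=\max_{\gamma\in\ZZ_p}\Bigl|\binom{\lambda+\gamma}l\Bigr|=\max_{l'\leq l}\Bigl|\binom\lambda{l'}\Bigr|,\]
which proves \eqref{eq:growth}.

By \eqref{eq:sol} and \eqref{eq:growth}, the stated inequalities imply convergence. Conversely, let $\phi\neq0$ converge on the polydisk of polyradius $r$, and let $0<r_i'<r_i$. By Lemma~\ref{tame}, the $r'$-Gauss norm of $\phi(v)$ defines an $L$-norm on the differential module $M/\ker\phi$. The formula for $\binom Dj$ shows that $\nor{\binom{\nabla_i}l}\leq(r_i')^{-l}$ for this norm. This quotient also has spectrum $z+\Gamma$, so \eqref{eq:growth} gives $r_i'\leq\cR(\delta(S_i(z)))$.
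\end{proof}

\subsection{Constraints on the orbits}\label{s:nec}

We need two lemmas on differential modules $M$ over $K$.

\begin{Lem}\label{base}
Let $C$ be a complete extension of $F$ and $M_C=C_\rho\otimes_KM$. The projection $\A mC\to\A mF$ maps $\Sigma(M_C)$ into $\Sigma(M)$.
\end{Lem}

\begin{proof}
Use the supremum norms in a basis of $M$. The $T^j$ are an orthogonal basis both of $K$ over $K_q$ and of $C_\rho$ over $(C_\rho)_q$. So extension of scalars of $K_q$-linear maps is isometric and compatible with increasing $q$. It defines a bounded homomorphism $\cA(M)\to\cA(M_C)$ sending $\nabla_i$ to $\nabla_i$. As $B\subset\cA(M)$, the identity \eqref{eq:bezout} at a point $w\notin\Sigma(M)$ carries over to every point above $w$.
\end{proof}

\begin{Lem}\label{exponent}
Let $M$ have rank $n$ and spectrum $z+\Gamma$. Let $v$ be a basis of $\det M$, with $\nabla_iv=h_iv$, and put $b=(\CT(h_i))_i$. Then
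\[n\,k\cdot S(z)\in k\cdot b+\ZZ_p\qquad\text{for all }k\in N(z).\]
\end{Lem}

\begin{proof}
Put $a=k\cdot S(z)\in F$. On each constituent of $M$, the operators $\binom{k\cdot\nabla-a}l$ have norm at most $1$. By Vandermonde's identity this property passes to tensor products, with the constants added, and it passes to quotients. So the operators $\binom{k\cdot\nabla-na}l$ have norm at most $1$ on $\det M$. For $y\in\Sigma(\det M)$ we deduce that $\cR(\delta(k\cdot S(y)-na))=1$. That is, $a'=k\cdot S(y)$ lies in $na+\ZZ_p$.

Let $\epsilon>0$, and let $U$ be a clopen neighborhood of $y$ on which $|k\cdot S-a'|<\epsilon$. A nonzero vector $gv\in e_U\det M$ satisfies $|k\cdot\theta(g)/g+k\cdot h-a'|<\epsilon$. Applying $\CT$ and Lemma~\ref{ct} gives $\delta(k\cdot b-a')<\epsilon$. So $a'\in k\cdot b+\ZZ_p$.
\end{proof}

\begin{conv}
In the rest of the paper $F$ is algebraically closed.
\end{conv}

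\begin{Pro}\label{necessary}
Every point of the spectrum of a differential module over $L$ satisfies \eqref{eq:adm}.
\end{Pro}

\begin{proof}
Restriction of scalars does not change the spectrum. So we may assume that $L=K$ and that $M$ is irreducible, of rank $n$ and spectrum $O$. Condition \eqref{eq:adm} is the same for all points of $O$. It is also unaffected by a monomial change of the coordinates $T$, which acts on $\nabla$ and $S$ by the dual matrix in $\mathrm{GL}_m(\ZZ)$.

We argue by induction on $m$, for all $F$ at once. If $N(z)=\ZZ^m$ for $z\in O$, then $z\in F^m$ and there is nothing to prove. This includes the case $m=0$. Otherwise choose a primitive vector $k\notin N(z)$. Let $w\in\A1F$ be the image of $z$ under $k\cdot S$. Its radius $r=\inf_{c\in F}|k\cdot S(z)-c|$ is positive.

\emph{Step 1: linearization.} This step is a form of Azzouz's spectral Young theorem \cite{Azz24}. Fix $q$ with $|q|<r$. The set $U$ of points of $O$ mapped to $w$ is stable under $q\Gamma$, hence clopen. So $W=e_UM$ is a finite-dimensional $K_q$-vector space. Choose a $t$-orthogonal basis with $|q|/t<r$. In this basis, differentiation of the coordinates has norm less than $r$. Hence there is a $K_q$-linear map $A$, whose matrix has entries in $F(T_1^q,\dots,T_m^q)$, such that
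\[\nor{k\cdot\nabla-A}<r\quad\text{on }W.\]
By \eqref{eq:sim}, $A-c$ is a similarity of ratio $|k\cdot S(z)-c|$ for every $c\in F$. So each eigenvalue $\lambda$ of $A$ satisfies $|\lambda-c|=|k\cdot S(z)-c|$ for all $c$, that is, it defines the point $w$. The field $F(T,\lambda)$ has transcendence degree $m$, and $d(F(T,\lambda)/F)=m$. Additivity gives $d(F(\lambda)/F)=1$. Thus $w$ is of type (2) or (3). We fix $c\in F$ such that $w$ is the Gauss point of center $c$ and radius $r$.

\emph{Step 2: choice of the direction.} We may replace $k$ by any primitive $k'$ with $\nor{(k'-k)\cdot\nabla}<r$, without changing $w$, $U$, $W$ or $A$. We claim that $k'$ can be chosen so that, for every eigenvalue $\lambda$, the class $\xi=\widetilde{\lambda-c}$ is transcendental over
\[\kappa_{k'}=\kappa(\widetilde T^\gamma;\ k'\cdot\gamma=0),\qquad\text{where }\kappa=\operatorname{Frac}(\gr F).\]

The class $\xi$ is algebraic over $\kappa(\widetilde T)$ and transcendental over $\kappa$. So its minimal polynomial has a coefficient $g\notin\kappa$. Write $g=g_1/g_2$ with coprime Laurent polynomials, where $g_2$ has a nonzero constant term. Some exponent $\gamma\neq0$ occurs in $g_1$ or $g_2$. Suppose that $\xi$ is algebraic over $\kappa_{k'}$. This field is algebraically closed in $\kappa(\widetilde T)$, so $g\in\kappa_{k'}$. Uniqueness of reduced fractions then gives $k'\cdot\gamma=0$. Thus $k'$ has only to avoid finitely many hyperplanes. In a basis where $k=(1,0,\dots,0)$, a suitable vector $(1,p^lt_2,\dots,p^lt_m)$ with $l$ large does so.

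After a monomial change of coordinates, we may now assume that $k=(1,0,\dots,0)$ and that $(\lambda-c,T_2,\dots,T_m)$ is monomial for every eigenvalue $\lambda$.

\emph{Step 3: Mellin transform in the first variable.} Let $E=\h w$, and let $s\in E$ be the image of $S_1$. Put $\rho'=(\rho_2,\dots,\rho_m)$. Let $K_0\subset E_{\rho'}$ be the closure of $F(s-c,T_2^q,\dots,T_m^q)$.

For a nonzero polynomial $g$, the $K_q$-linear operator $g(A-c,T_2^q,\dots,T_m^q)$ has norm at most $|g|_{K_0}$. By Step 2, all its eigenvalues have absolute value $|g|_{K_0}$. By Lemma~\ref{cramer} it is a similarity of that ratio. So $s\mapsto A$ makes $W$ a normed $K_0$-vector space.

This space is finite-dimensional. Indeed, the span $W_0$ of the chosen basis over $F(T_1^q,\dots,T_m^q)$ is dense in $W$ and stable under $A$. Its simple subquotients are fields $F(T_1^q,\dots,T_m^q,\lambda)$. By transcendence degree, each is finite over $F(\lambda,T_2^q,\dots,T_m^q)$. Hence the $K_0$-span of $W_0$ is finite-dimensional. It is therefore closed, and equal to $W$.

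By Lemma~\ref{perturb}, $W$ remains a finite-dimensional normed $K_0$-vector space when $s$ acts by $\nabla_1$ instead of $A$. We use this second structure. The set $U$ is stable under translation in the last $m-1$ coordinates. So $T_2,\dots,T_m$ act on $W$ by similarities commuting with $K_0$. Their monomials with exponents less than $q$ form an orthogonal basis of $E_{\rho'}$ over $K_0$. Therefore $W$ is a normed differential module over $E_{\rho'}$, with connection $\nabla_2,\dots,\nabla_m$. The operator $T_1^q$ is a similarity of $W$ of ratio $\rho_1^q$. It commutes with this connection and is semilinear for $s\mapsto s-q$.

\emph{Step 4: the induction hypothesis.} Let $C$ be the completed algebraic closure of $E$, and choose $z'\in\Sigma(W_C)\subset\A{m-1}C$. By Lemma~\ref{base}, its image in $\A{m-1}E$ lies in $\Sigma(W)$. View this image as a point of $\A mF$ above $w$. It lies in $O$: otherwise we could restrict \eqref{eq:bezout} to $W$, on which $B$ acts $E$-linearly and $\nabla_1=s$. We may therefore take it as our point $z$.

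Put $N'=N(z')$ and $\Lambda'=\Lambda(z')$, computed over $C$. The field $\h{z'}$ is the completion of an algebraic extension of $\h z$. So the induction hypothesis gives
\begin{equation}\label{eq:ind}
d(z)=1+\rk\Lambda',\qquad\sqrt{|\h z^\times|}=\sqrt{|F^\times|\,r^\ZZ\,\rho'^{\Lambda'}}.
\end{equation}

\emph{Step 5: the linear relations descend to $F$.} Let $G$ be the group of isometric $F$-automorphisms $\sigma$ of $C$ such that $\sigma(s)=s-j(\sigma)q$ for some $j(\sigma)\in\ZZ$. The homomorphism $j:G\to\ZZ$ is surjective, and its kernel is the absolute Galois group of $E$. An element fixed by $G$ lies in $E$, by \cite{Ax70}. It is invariant under arbitrarily small translations, so its derivative vanishes, and by its Mittag-Leffler expansion it lies in $F$. Since $F$ is algebraically closed, every subgroup of finite index of $G$ also has fixed field $F$.

The group $G$ acts on $W_C$ by $\sigma\otimes T_1^{j(\sigma)q}$, commuting with the connection. It permutes the components given by Theorem~\ref{A}(2). Let $M'$ be the component whose spectrum contains $z'$, let $n'$ be its rank, and let $G_0\subset G$ be its stabilizer, which has finite index. Choose a basis $v$ of $\det M'$. Write $\nabla_iv=h_iv$ for $i\geq2$, and $\sigma v=g_\sigma v$ for $\sigma\in G_0$. Then
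\[\sigma(h_i)-h_i=\theta_i(g_\sigma)/g_\sigma,\qquad|g_\sigma|=\rho_1^{j(\sigma)qn'}.\]
Put $b=(\CT(h_i))_{i\geq2}\in C^{m-1}$. Lemma~\ref{ct} gives
\begin{equation}\label{eq:coc}
\mu_\sigma:=\sigma(b)-b\in\ZZ^{m-1},\qquad\rho_1^{j(\sigma)qn'}\in|C^\times|\,\rho'^{\mu_\sigma}.
\end{equation}

The map $\sigma\mapsto\mu_\sigma$ is a homomorphism on $G_0$. It vanishes on $G_0\cap\ker j$. Indeed, for $\sigma$ in this subgroup and $I=[G:G_0]!$, the map $t\mapsto\mu_{\sigma^{It}}$ is a homomorphism $\widehat\ZZ\to\ZZ^{m-1}$, and all such homomorphisms are zero. So there is $\alpha\in\QQ^{m-1}$ with $\mu_\sigma=-j(\sigma)qn'\alpha$. The vector $b-n's\alpha$ is then fixed by $G_0$, and lies in $F^{m-1}$. Lemma~\ref{exponent}, applied to $M'$, now gives
\[k'\cdot(S_2,\dots,S_m)(z)-(k'\cdot\alpha)S_1(z)\in F\qquad\text{for all }k'\in N'.\]
Conversely, if $(k_1,k')\in N(z)$, then $k'\in N'$, and $k_1=-k'\cdot\alpha$ because $s\notin F$. Writing $\Lambda=\Lambda(z)$, we obtain
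\[\Lambda\otimes\QQ=\QQ\,(1,\alpha)\oplus(\Lambda'\otimes\QQ).\]
With \eqref{eq:ind}, this proves that $d(z)=\rk\Lambda$. By \eqref{eq:coc} we also have $\rho_1\rho'^\alpha\in|C^\times|$, so $\rho^\Lambda\subset\sqrt{|\h z^\times|}$.

\emph{Step 6: the value group.} By \eqref{eq:ind}, it remains to prove that $r\in\sqrt{|F^\times|\rho^\Lambda}$. For $l\geq1$, let $\Delta=q(\Lambda+p^l\ZZ^m)$, and let $\overline\Delta$ be its closure in $\Gamma$. Put $W'=e_{z+\overline\Delta}M\subset W$. The space $M$ is a direct sum of $K_\Delta$-subspaces $T^\gamma W'$, one for each $\overline\Delta$-orbit in $O$. The stabilizer of $z$ in $\Gamma$ is orthogonal to $N(z)$, so it lies in $\Lambda\otimes\ZZ_p$. Hence there are at least $[\ZZ^m:\Delta+\Lambda]$ summands. Since $\dim_{K_\Delta}M=n[\ZZ^m:\Delta]$, we get
\[\dim_{K_\Delta}W'\leq n[\Delta+\Lambda:\Delta]\leq nq^m.\]
As in Step 1, the similarity $\nabla_1-c$ of $W'$ is at distance less than $r$ from a $K_\Delta$-linear map. Taking the determinant of that map gives $r^{\dim W'}\in|F^\times|\rho^\Delta$. So the class of $r^{(nq^m)!}$ in the finitely generated abelian group $|K^\times|/|F^\times|\rho^\Lambda$ is a $p^l$-th power for every $l$. It is therefore torsion.
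\end{proof}

\subsection{Realization of the orbits}\label{s:suf}

\begin{Pro}\label{sufficient}
If $z$ satisfies \eqref{eq:adm}, it lies in the spectrum of a differential module over $L$.
\end{Pro}

\begin{proof}
Put $d=d(z)$, $H=\h z$ and $s_i=S_i(z)$. After a monomial change of coordinates, we may assume that $\Lambda(z)=\ZZ^d\times\{0\}$. We may also assume that $\rho_1,\dots,\rho_{d'}$ lie in $|F^\times|$ and that $\rho_{d'+1},\dots,\rho_d$ are independent modulo $|F^\times|$. Then $s_i\in F$ for $i>d$, and $H$ is the completion of the rational function field $F(s)$, where $s=(s_1,\dots,s_d)$.

By \eqref{eq:adm}, the residue field of $H$ has transcendence degree $d'$, and there is an integer $D\geq1$ with $\rho_i^D\in|H^\times|$ for $i\leq d$. Choose $\xi_1,\dots,\xi_d\in F(s)$ with $|\xi_i|=\rho_i^D$, the first $d'$ being scalar multiples of lifts of a residual transcendence basis. This family is monomial, and $H$ is finite over the closure of $F(\xi)$. Hence the derivations $\partial/\partial\xi_i$ extend to bounded derivations of $H$, and so do their linear combinations $\partial_i=\partial/\partial s_i$.

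Let $\Delta=Dq\ZZ^d$, with $q$ large. For $\gamma\in\Delta$, the operator $\sigma_\gamma=\exp(-\gamma\cdot\partial)$ is an automorphism of $H$ sending $s$ to $s-\gamma$, and $\nor{\sigma_\gamma-1}=O(|q|)$. Define
\[\ell_\gamma=\Bigl(\log\frac{\sigma_\gamma\xi_i}{\xi_i}\Bigr)_{i\leq d},\qquad
c_\gamma=\xi^{\gamma/D}\exp\Bigl(-\frac{(s-\gamma)\cdot\ell_\gamma}D\Bigr),\qquad u_\gamma=c_\gamma\sigma_\gamma .\]
We have $\ell_{\gamma+\gamma'}=\ell_\gamma+\sigma_\gamma\ell_{\gamma'}$ and $\sigma_\gamma(\xi^{\gamma'/D})=\xi^{\gamma'/D}\exp(\gamma'\cdot\ell_\gamma/D)$. These identities give $c_\gamma\sigma_\gamma(c_{\gamma'})=c_{\gamma+\gamma'}$. Therefore, as operators on $H$,
\[u_\gamma u_{\gamma'}=u_{\gamma+\gamma'},\qquad[s_i,u_\gamma]=\gamma_iu_\gamma,\qquad\nor{u_\gamma-\xi^{\gamma/D}}<\rho^\gamma .\]

The rule $T^\gamma\mapsto\xi^{\gamma/D}$ makes $H$ a finite extension of $K_\Delta$. By Lemma~\ref{perturb}, $H$ is also a finite-dimensional normed $K_\Delta$-vector space through $T^\gamma\mapsto u_\gamma$. For this structure $[s_i,g]=\theta_i(g)$ for all $g\in K_\Delta$ and $i\leq m$, since this holds for monomials. So
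\[M=L\otimes_{K_\Delta}H,\qquad\nabla_i(g\otimes v)=\theta_i(g)\otimes v+g\otimes s_iv,\]
is a differential module over $L$. It contains $H$ as a closed subspace, on which a polynomial $f(\nabla)$ acts by multiplication by $f(z)$. If $f$ has no zero on $\Sigma(M)$, then $f(\nabla)$ is injective, so $f(z)\neq0$. It follows that $|h(z)|\leq\nsp{h(\nabla)}=|h|_{\Sigma(M)}$ for all $h\in R_{\Sigma(M)}$. By Lemma~\ref{separate}, $z\in\Sigma(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Combine Propositions~\ref{necessary} and~\ref{sufficient} with Theorem~\ref{A}(2), and take direct sums.
\end{proof}

\subsection{Approximation of the connection}\label{s:approx}

\begin{proof}[Proof of Theorem~\ref{C}]
Choose a basis adapted to a Jordan--H\"older filtration. Conjugation by constant diagonal matrices makes the off-diagonal blocks of $\nabla$ as small as we wish. Letting these matrices vary slowly with $l$, we can replace the $\nabla^{(l)}$ by isomorphic connections converging to the semisimplification of $\nabla$. So we may assume that $M$ is semisimple. Put $Y=\Sigma(M,\nabla)$ and $Y_l=\Sigma(M,\nabla^{(l)})$.

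If $f$ has no zero on $Y$, then $f(\nabla^{(l)})$ is invertible for large $l$. It then has no zero $y\in Y_l$, since otherwise $f(\nabla^{(l)})$ would lie in both ideals generated by the $\nabla_i^{(l)}-S_i(y)$. Hence, for $h\in R_Y$,
\[h(\nabla^{(l)})\to h(\nabla),\qquad\limsup_l|h|_{Y_l}\leq|h|_Y .\]
By Lemma~\ref{separate}, each $w\notin Y$ therefore has a neighborhood $\{|g|>t|f|\}$ which misses $Y_l$ for large $l$. The $Y_l$ lie in a fixed compact polydisk. So every neighborhood of $Y$ contains $Y_l$ for large $l$.

Let $U\subset Y$ be clopen. Choose disjoint open neighborhoods $V$ of $U$ and $V'$ of $Y\setminus U$, and put $U_l=Y_l\cap V$. For large $l$ this set is clopen in $Y_l$ and does not depend on these choices. Let $e$ and $e_l$ be the idempotents of $U$ and $U_l$. We claim that $e_l\to e$. Given $0<\epsilon<1$, choose $h\in R_Y$ with $\nor{h(\nabla)-e}<\epsilon$. For large $l$, the operator $u=h(\nabla^{(l)})$ satisfies $\nor{u-e}<\epsilon$, so $\nor u\leq1$ and $\nor{u^2-u}<\epsilon$. Iterating $u\mapsto3u^2-2u^3$ gives an idempotent within $\epsilon$ of $u$, in the closed algebra generated by $u$. For large $l$ we have $|h-1|<1$ on $U_l$ and $|h|<1$ on $Y_l\setminus U_l$. So this idempotent is $e_l$, which proves the claim.

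Take $U=O_j$. Then $e$ commutes with the $T_i$. For large $l$, the commuting idempotents $T_i^{-1}e_lT_i$ and $e_l$ are at distance less than $1$, so they are equal. Hence $U_l$ is a union of orbits, and $M_j^{(l)}=e_lM$ is a sum of components of $(M,\nabla^{(l)})$. The $L$-linear projectors $e_l$ and $e$ have the same rank once $\nor{e_l-e}<1$. This proves the first assertion.

Now let $O_j$ be finite, let $z\in O_j$, and take $U=\{z\}$. The stabilizer of $z$ is open and orthogonal to $N(z)$. So $N(z)=0$, and $d(z)=m$ by Theorem~\ref{B}. The classes of polynomials generate the fraction field of $\gr\h z$. So we can choose $\xi_1,\dots,\xi_m\in R$ whose values at $z$ form a monomial family. By \eqref{eq:sim}, $eM$ is a normed $\h z$-vector space.

The operators $e_le+(1-e_l)(1-e)$ tend to $1$, and for large $l$ they identify $eM$ isometrically with $e_lM$. Under this identification $\xi_i(\nabla^{(l)})\to\xi_i(z)$. By Lemma~\ref{perturb}, for large $l$ and all nonzero polynomials $g$, the operator $g(\xi(\nabla^{(l)}))$ is a similarity of $e_lM$ of ratio $|g(\xi(z))|$. So $|g(\xi)|$ has this value as its maximum on every nonempty clopen subset of $U_l$, and is therefore constant on $U_l$. Thus $U_l$ lies in the fiber through $z$ of the map $\xi:\A mF\to\A mF$. This fiber is finite, since it consists of the extensions of an absolute value from $F(\xi)$ to the finite extension $F(S)$. Shrinking $V$ gives $U_l\subset\{z\}$, and $U_l$ is nonempty because $e_l\neq0$. Doing this for each $z\in O_j$ gives $\Sigma(M_j^{(l)})=O_j$.
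\end{proof}

\end{document}
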